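\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\otp}{\operatorname{otp}}

\begin{document}

\title[A short construction of a thin-very tall HS space]{A short construction of a thin-very tall compact space with hereditarily separable finite powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 54G12; Secondary 03E35, 46B26}

\begin{abstract}
Brech and Koszmider showed that, consistently, some compact scattered space of height $\omega_2$ has all its finite powers hereditarily separable. We give a short, self-contained proof which uses a single forcing over an arbitrary model of ZFC. It needs no morass, no function with the property $\Delta$ and no cardinal arithmetic. One reflection lemma yields both properness and hereditary separability.
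\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact scattered space and let $K^{(\alpha)}$ be its $\alpha$-th Cantor-Bendixson derivative. The discrete sets $K^{(\alpha)}\setminus K^{(\alpha+1)}$ are the levels of $K$, and its height is the ordinal $\alpha$ for which $K^{(\alpha)}$ is finite and nonempty. The space is thin-very tall if it has countable levels and height $\omega_2$.

Countable levels can be combined in ZFC with any height below $\omega_2$ \cite{JW}. Thin-very tall spaces do not exist under CH, but Baumgartner and Shelah \cite{BS} forced one, with the help of an auxiliary function having what they called the property $\Delta$. Brech and Koszmider \cite{BK} proved that such a space can even be hereditarily separable in all finite powers, and deduced counterexamples on cardinal functions and on Banach spaces. Our aim is a simple proof of their theorem, in the following form.

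\begin{teo}\label{main}
There is a proper $\aleph_2$-c.c.\ forcing which adds a compact Hausdorff scattered space $K$ of height $\omega_2$ such that $K^n$ is hereditarily separable for every $n\in\N$. In particular, the existence of such a space is relatively consistent with ZFC.
\end{teo}

The proof in \cite{BK} has three stages. It starts from a model of CH with a simplified morass that is a stationary coding set. A forcing with side conditions from the morass then adds a function with the strong property $\Delta$. Finally this function is used in the c.c.c.\ forcing of Rabus \cite{Rabus} and Juh\'asz and Soukup \cite{JS}.

We force the space directly, with countable models as side conditions in the manner of Todorcevic \cite{T}. For thin-very tall spaces, without hereditary separability, this has been done before. Asper\'o and Bagaria used symmetric systems of models, in unpublished work presented by Mota and Weiss \cite{MW}. Veli\v{c}kovi\'c and Venturi \cite{VV} used Neeman's chains of models of two types, which Dow \cite{Dow} then applied to spaces like that of Rabus.

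From \cite{JS} we borrow the neighborhood assignments $h$ and the map called $\rho_E$ below. From \cite{BK} we borrow the asymmetric amalgamation, which is the reason for hereditary separability, and the division of side conditions according to their intersection with $\omega_1$. A version of that amalgamation for partial orders occurs in \cite{MW}, as does the reflection of a point $x\notin M$ to a point below $\min(M\setminus x)$. The chain condition is proved with a model of size $\aleph_1$, as in \cite{Kr}.

Two changes make the argument short. First, a condition does not record how pairs of neighborhoods intersect, as the function $i$ of \cite{JS,BK} and the barriers of \cite{MW} do. We only ask that certain finite sets be retracts, and retractions compose. Second, the side conditions need not form a chain, a symmetric system or a part of a morass. They are tied to each other by a single inequality on order types, and they are amalgamated by taking the union. (For a different approach to unstructured side conditions, based on a fixed stationary family of models, see \cite{JK}.)

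The rest of this section defines the forcing and the space. Section 2 contains the amalgamation and the reflection lemma. Section 3 completes the proof of Theorem \ref{main} and recalls its consequences. Section 4 is a supplement, not needed for Theorem \ref{main}. It shows that retracts also give a short proof of the conditional form of the result, \cite[Theorem 3.2]{BK}, which concerns the forcing of Juh\'asz and Soukup.

We write $\infty$ for the ordinal $\omega_2$ regarded as a point, and $\otp X$ for the order type of $X$.

\begin{defi}
A \emph{frame} is a pair $(D,h)$ where $\infty\in D\subseteq\omega_2+1$, $h:D\to\wp(D)$, $h(\infty)=D$ and $\max h(\xi)=\xi$ for all $\xi\in D$. We say that $\xi$ \emph{separates} two points if $h(\xi)$ contains exactly one of them. For $E\subseteq D$ we write $x\equiv_E y$ if no $\xi\in E$ separates $x$ and $y$. We call $E$ a \emph{retract} if $\infty\in E$ and for each $x\in D$ there is $y\in E$ with $x\equiv_E y$.

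A frame $(D',h')$ \emph{extends} $(D,h)$ if $D$ is a retract of $(D',h')$ and $h'(\xi)\cap D=h(\xi)$ for all $\xi\in D$.
\end{defi}

A retract of a frame remains a retract in any extension, so extension is transitive. For $\infty\in E\subseteq D$ and $x\in D$ put
$$\rho_E(x)=\min\{\xi\in E: x\in h(\xi)\}.$$
Then $\rho_E(x)\geq x$, with equality for $x\in E$. If $x\equiv_E y$ and $y\in E$, then $y=\rho_E(y)=\rho_E(x)$. Hence $E$ is a retract exactly when $x\equiv_E\rho_E(x)$ for all $x\in D$.

\begin{lema}\label{space}
Let $(\omega_2+1,h)$ be a frame in which every finite set is contained in a finite retract. Let $K$ be $\omega_2+1$ with the topology generated by the sets $h(\xi)$ and their complements. Then $K$ is compact, Hausdorff and scattered, and its initial segments are open.
\end{lema}

\begin{proof}
If $x<y$, the clopen set $h(x)$ contains $x$ and omits $y$. So $K$ is Hausdorff, initial segments are open, and the least point of any nonempty subspace is isolated in it.

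The $\equiv_E$-classes of a point $x$, for finite retracts $E\ni x$, form a local base at $x$. Given an ultrafilter $\mathcal U$ on $K$, let $x$ be least with $h(x)\in\mathcal U$, and let $E\ni x$ be a finite retract. The $\equiv_E$-class of some $z\in E$ belongs to $\mathcal U$. It is contained in $h(z)$, so $x\leq z$. It meets $h(x)$, so $z\in h(x)$ and $z\leq x$. Thus $z=x$, and $\mathcal U$ converges to $x$.
\end{proof}

Fix surjections $u_\alpha:\omega_1\to\alpha+1$ for $\alpha<\omega_2$. Let $\F$ consist of the countable sets $X\subseteq\omega_2+1$ such that $\infty\in X$, $\delta_X=X\cap\omega_1$ is an ordinal, and $X\cap(\alpha+1)=u_\alpha[\delta_X]$ for all $\alpha\in X\cap\omega_2$. Clearly, for $X,Y\in\F$,
\begin{equation}\label{coh}
\text{if }\delta_X\leq\delta_Y\text{ and }\alpha\in X\cap Y\cap\omega_2,\text{ then }X\cap\alpha\subseteq Y.
\end{equation}

\begin{defi}\label{forcing}
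The forcing $\PP$ consists of the triples $p=(D_p,h_p,A_p)$ such that:
\begin{enumerate}[(P1)]
\item $(D_p,h_p)$ is a finite frame and $A_p$ is a finite subset of $\F$;
\item $X\cap D_p$ is a retract of $(D_p,h_p)$ for every $X\in A_p$;
\item if $X,Y\in A_p$ and $\delta_X<\delta_Y$, then $\otp X<\delta_Y$.
\end{enumerate}
We put $q\leq p$ if $(D_q,h_q)$ extends $(D_p,h_p)$ and $A_q\supseteq A_p$.
\end{defi}

We enumerate $D_p$ as $p(0)<p(1)<\cdots$ and put $S_p=\{(\delta_X,\otp X):X\in A_p\}$. Note that (P3) depends only on $S_p$.

Any $\alpha\in\omega_2\setminus D_p$ can be added to $D_p$: give it the neighborhood $\{\alpha\}$, add it to $h_p(\infty)$, and change nothing else. The new frame extends the old one since $\alpha\equiv_{D_p}\infty$, and (P2) persists since $\alpha$ separates no two old points. So if $G$ is a generic filter, the sets
$$h(\xi)=\bigcup\{h_p(\xi):p\in G,\ \xi\in D_p\}$$
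form a frame on $\omega_2+1$ which extends the frame of every $p\in G$. Our space $K$ is obtained from this frame by Lemma \ref{space}.

\section{Amalgamating frames and conditions}

\begin{defi}
Two finite frames $(D_1,h_1)$ and $(D_2,h_2)$ are \emph{isomorphic} if there is an increasing bijection $e:D_1\to D_2$ with $e[h_1(\xi)]=h_2(e(\xi))$ for all $\xi\in D_1$. The first is a \emph{lower twin} of the second if, in addition, $\xi\leq e(\xi)$ for all $\xi\in D_1$, and $R=D_1\cap D_2$ is a retract of $(D_2,h_2)$ on which $e$ is the identity. We apply the same words to conditions whose frames are so related.
\end{defi}

Given such twins, let $D=D_1\cup D_2$. For $k=1,2$ let $\sigma_k:D\to D_k$ be the identity on $D_k$, with
$$\sigma_1(x)=\rho_R(x)\quad(x\in D_2),\qquad \sigma_2(x)=e(x)\quad(x\in D_1),$$
where $\rho_R$ is computed in $(D_2,h_2)$. Following \cite{BK}, we define the \emph{amalgam} $(D,h)$ by
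$$h(\xi)=\sigma_k^{-1}[h_k(\xi)]\qquad(\xi\in D_k,\ k=1,2).$$

\begin{lema}\label{amalgam}
The amalgam is a frame extending both twins, and:
\begin{enumerate}[(a)]
\item $x\equiv_{D_k}\sigma_k(x)$ for all $x\in D$; in particular $x\equiv_{D_2}e(x)$ for $x\in D_1$;
\item if $\xi\in D_1$ separates $x\in D$ from $y\in D_2$, then so does some $\tau\in D_1$ such that $\tau\leq\xi$ and $\tau\in R\cup\{x\}$;
\item if $E\subseteq D$, $E\cap D_2$ is a retract of $(D_2,h_2)$ and $E\cap D_1\cap\omega_2$ is an initial segment of $D_1$, then $E$ is a retract of $(D,h)$.
\end{enumerate}
\end{lema}

\begin{proof}
For $\xi\in R$ the two definitions of $h(\xi)$ agree. Indeed, for $x\in D_1$ we have $x\in h_1(\xi)\Leftrightarrow e(x)\in h_2(\xi)$, and for $x\in D_2$ we have
$$\rho_R(x)\in h_1(\xi)\iff\rho_R(x)\in h_2(\xi)\iff x\in h_2(\xi).$$
Since $\sigma_k$ is the identity on $D_k$, we get (a) and $h(\xi)\cap D_k=h_k(\xi)$ for $\xi\in D_k$. Since $\sigma_k(x)\geq x$, we get $\max h(\xi)=\xi$. So $(D,h)$ is a frame extending both twins, and in it $\sigma_k=\rho_{D_k}$.

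(b) By (a), $\sigma_1(x)\neq\sigma_1(y)$. Let $\tau$ be the smaller of the two. As $\sigma_1=\rho_{D_1}$, it separates $x$ and $y$, and $\tau\leq\xi$. As $\sigma_1$ maps $D_2$ into $R$ and fixes $D_1$, we have $\tau\in R\cup\{x\}$.

(c) Let $x\in D\setminus E$. Since $E\cap D_2$ is still a retract of $(D,h)$, there is $y\in E\cap D_2$ with $x\equiv_{E\cap D_2}y$. Suppose that $\xi\in E\cap D_1$ separates $x$ and $y$. Then $\xi\neq\infty$, so the point $\tau$ given by (b) is in $E$. Hence $\tau\neq x$, and $\tau\in E\cap R$ contradicts the choice of $y$. Thus $x\equiv_E y$.
\end{proof}

If $p\in\PP$ is a lower twin of $q\in\PP$, let $p\oplus q=(D,h,A_p\cup A_q)$, where $(D,h)$ is the amalgam of their frames.

\begin{lema}\label{sum}
Let $p$ be a lower twin of $q$ and let $R=D_p\cap D_q$. Assume that:
\begin{enumerate}[(i)]
\item $X\cap D_q\subseteq R$ for all $X\in A_p$;
\item for each $Y\in A_q$, either $Y\cap D_p\subseteq R$ or $Y\cap D_p\cap\omega_2$ is an initial segment of $D_p$;
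\item $A_p\cup A_q$ satisfies {\rm(P3)}.
\end{enumerate}
Then $p\oplus q$ is a condition extending $p$ and $q$.
\end{lema}

\begin{proof}
Only (P2) is in question. In (i) we have $X\cap D=X\cap D_p$, and in the first case of (ii) we have $Y\cap D=Y\cap D_q$. These sets are retracts of the respective twins, hence of the amalgam. In the second case of (ii) apply Lemma \ref{amalgam}(c) to $Y\cap D$.
\end{proof}

Fix a sufficiently large regular $\theta$. By a \emph{model} we mean an elementary submodel of $H(\theta)$ containing $\PP$ and $(u_\alpha)_{\alpha<\omega_2}$. If $M$ is a countable model, then $X_M=M\cap(\omega_2+1)$ belongs to $\F$ by elementarity. Also, $\delta=M\cap\omega_1$ satisfies $\delta=\omega^\delta$. So $\delta$ is indecomposable: it is not the union of finitely many sets of order type less than $\delta$.

\begin{lema}[Reflection]\label{key}
Let $M$ be a countable model and let $\mathcal D\in M$ be a subset of $\PP$. If $q\in\mathcal D$ and $X_M\in A_q$, then $q$ has a lower twin $p\in\mathcal D\cap M$ such that $p\oplus q$ is a condition extending $p$ and $q$.
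\end{lema}

\begin{proof}
Let $\delta=M\cap\omega_1$ and call $Y\in A_q$ \emph{low} if $\delta_Y<\delta$. By (P3), low sets have order type less than $\delta$, so $S=\{(\delta_Y,\otp Y):Y\text{ is low}\}$ belongs to $M$. For $j<|D_q|$ let $b_j$ be the least element of $X_M$ which is $\geq q(j)$, and let $J=\{j:q(j)\notin M\}$. Thus $b_j=q(j)$ for $j\notin J$, and
\begin{equation}\label{gap}
M\cap b_j\subseteq q(j)<b_j\qquad\text{for }j\in J.
\end{equation}
Let $\mathcal E$ be the set of all $p\in\mathcal D$ isomorphic to $q$ such that
$$S\subseteq S_p,\qquad p(j)=b_j\ \text{ for }j\notin J,\qquad p(j)<b_j\ \text{ for }j\in J.$$
Then $q\in\mathcal E$. Also $\mathcal E\in M$, since the isomorphism type of a finite frame is coded by a hereditarily finite set.

For every countable $Z\subseteq\omega_2+1$ there is $p\in\mathcal E$ with $Z\cap b_j\subseteq p(j)$ for all $j\in J$. Otherwise there would be a counterexample $Z\in M$; but then $Z\subseteq M$, and $p=q$ works by \eqref{gap}. So we can recursively choose $p_\nu\in\mathcal E$, for $\nu<\omega_1$, such that $\nu\mapsto p_\nu(j)$ is strictly increasing for each $j\in J$. By elementarity we may take this sequence in $M$. For $j\in J$ and low $Y$, the set
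$$\{\nu<\delta:p_\nu(j)\in Y\}$$
has order type at most $\otp Y<\delta$. As $\delta$ is indecomposable, some $\nu<\delta$ lies in none of these finitely many sets. Put $p=p_\nu\in M$.

Since $D_p\subseteq M$, \eqref{gap} gives $p(j)<q(j)$ for $j\in J$, while $p(j)=q(j)$ for $j\notin J$. Moreover $R=D_p\cap D_q=X_M\cap D_q$ is a retract of $(D_q,h_q)$ by (P2). So $p$ is a lower twin of $q$, and we check the hypotheses of Lemma \ref{sum}.

(i) Each $X\in A_p$ is a countable element of $M$, hence a subset of $M$.

(ii) If $Y$ is low, then $Y\cap D_p\subseteq R$ by the choice of $\nu$. If not, then \eqref{coh}, applied to $X_M$ and $Y$, shows that $Y\cap D_p\cap\omega_2$ is an initial segment of $D_p$.

(iii) Let $X\in A_p$ and $Y\in A_q$. If $Y$ is low, then $(\delta_Y,\otp Y)\in S_p$, and we use (P3) for $p$. If not, then $\delta_X\leq\otp X<\delta\leq\delta_Y$.
\end{proof}

\section{The main results}

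For a countable model $M$ and $p\in\PP\cap M$, let $p^M=(D_p,h_p,A_p\cup\{X_M\})$. This is a condition below $p$, because $D_p\subseteq X_M$ and $\otp X<M\cap\omega_1$ for all $X\in A_p$.

\begin{prop}\label{cardinals}
$\PP$ is proper and $\aleph_2$-c.c. Hence it preserves cardinals.
\end{prop}

\begin{proof}
Let $M$ be a countable model, $p\in\PP\cap M$, and let $\mathcal D\in M$ be dense. Any condition below $p^M$ has an extension in $\mathcal D$, which by Lemma \ref{key} is compatible with a member of $\mathcal D\cap M$. So $p^M$ is $(M,\PP)$-generic, and $\PP$ is proper.

Let $\mathcal A\subseteq\PP$ have size $\aleph_2$. Take a model $N\ni\mathcal A$ of size $\aleph_1$ such that $\lambda=N\cap\omega_2$ is an ordinal of cofinality $\omega_1$. Pick $q\in\mathcal A\setminus N$ and $\mu<\lambda$ with $(D_q\cup\bigcup A_q)\cap\lambda\subseteq\mu$. By elementarity there is $p\in\mathcal A\cap N$ isomorphic to $q$ with $S_p=S_q$ and $D_p\cap\mu=D_q\cap\mu$. Put $R=(D_q\cap\mu)\cup\{\infty\}$. Then
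$$D_p\setminus R\subseteq[\mu,\lambda)\qquad\text{and}\qquad D_q\setminus R\subseteq[\lambda,\omega_2).$$
The set $R$ is a retract of $(D_q,h_q)$, because $x\equiv_R\infty$ for $x\in D_q\setminus R$. So $p$ is a lower twin of $q$. The members of $A_p$ miss $[\lambda,\omega_2)$, those of $A_q$ miss $[\mu,\lambda)$, and $S_p=S_q$. By Lemma \ref{sum}, $p$ and $q$ are compatible, so $\mathcal A$ is not an antichain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{space} and Proposition \ref{cardinals}, it remains to prove hereditary separability and to compute the height.

Let $\dot B$ be a name for a subset of $K^n$, let $p\in\PP$, and let $M$ be a countable model containing both. It suffices to show that $p^M$ forces the countable set $\dot B\cap M$ to be dense in $\dot B$. So let $q\leq p^M$ force $(x_1,\dots,x_n)\in\dot B$, and let $E\subseteq\omega_2+1$ be finite. We need $(y_1,\dots,y_n)\in M$ and an extension of $q$ forcing that $(y_1,\dots,y_n)\in\dot B$ and $y_l\equiv_E x_l$ for all $l$.

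Extending $q$, we may assume that $E\subseteq D_q$ and $x_l=q(j_l)$ for some $j_1,\dots,j_n$. The set
$$\mathcal D=\{s\in\PP:|D_s|=|D_q|\text{ and }s\Vdash(s(j_1),\dots,s(j_n))\in\dot B\}$$
belongs to $M$ and contains $q$. Let $s\in\mathcal D\cap M$ be the lower twin of $q$ given by Lemma \ref{key}, and put $y_l=s(j_l)$. Then $e(y_l)=x_l$, so $s\oplus q$ is the required extension by Lemma \ref{amalgam}(a).

Now work in the generic extension. The levels of $K$ are discrete and separable, hence countable. As $|K|=\aleph_2$, the derivative $K^{(\alpha)}$ is infinite for every $\alpha<\omega_2$. Each derivation removes the least remaining point, so $K^{(\alpha)}\cap\alpha=\emptyset$ by induction. By compactness $K^{(\omega_2)}=\{\infty\}$, and the height of $K$ is $\omega_2$.
\end{proof}

The applications in \cite{BK} use only the properties just established. We recall how they are deduced there.

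\begin{coro}
In the extension by $\PP$, the hereditarily separable compact space $K$ has hereditary Lindel\"of degree $\aleph_2$, so $hL(K)>hd(K)^+$. Moreover, $C(K)$ is an Asplund space of density $\aleph_2$ with no uncountable biorthogonal system and no equivalent Fr\'echet smooth norm.
\end{coro}

\begin{proof}
The open cover of $K\setminus\{\infty\}$ by its proper initial segments has no subcover of size $\aleph_1$. So $hL(K)$, the weight of $K$ and the density of $C(K)$ all equal $\aleph_2$. As $K$ is scattered, $C(K)$ is Asplund \cite{NP}, and its weak and pointwise topologies agree on bounded sets. Hereditary separability of all $K^n$ makes the pointwise topology hereditarily Lindel\"of \cite[4.37, 4.38]{HMVZ}. Thus $C(K)$ has no uncountable weakly discrete subset.

The vectors of a biorthogonal system are weakly discrete. So is any set in which no point lies in the closed convex hull of the others, and a nonseparable space with a Fr\'echet smooth norm contains an uncountable set of this kind (\cite{JM}; see \cite[8.34, 8.36]{HMVZ}).
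\end{proof}

\section{The forcing associated with a function $f$}

We close with the conditional theorem of \cite{BK}. A function $f:[\omega_2]^2\to[\omega_2]^{\leq\omega}$ with $f(\xi,\eta)\subseteq\min\{\xi,\eta\}$ has the \emph{strong property $\Delta$} if every uncountable $\Delta$-system of finite subsets of $\omega_2$ has distinct members $a,b$ of the same size such that the increasing bijection $a\to b$ fixes $a\cap b$ and moves no point down, and for all $\xi\in a\setminus b$, $\eta\in b\setminus a$:
\begin{enumerate}[1)]
\item $a\cap\min\{\xi,\eta\}\subseteq f(\xi,\eta)$;
\item $f(\tau,\eta)\subseteq f(\xi,\eta)$ for all $\tau\in a\cap b\cap\xi$;
\item $f(\tau,\xi)\subseteq f(\xi,\eta)$ for all $\tau\in a\cap b\cap\eta$.
\end{enumerate}

Once $\infty$ is adjoined, a condition in the forcing $\PP_f$ of \cite{JS} is a finite frame $(D,h)$ together with sets $i(\xi,\eta)\subseteq f(\xi,\eta)\cap D$, for $\xi<\eta$ in $D\cap\omega_2$, such that
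\begin{equation}\label{star}
\text{if $x\in h(\xi)$ and $\eta$ separates $x$ from $\xi$, then $x\in h(\gamma)$ for some $\gamma\in i(\xi,\eta)$.}
\end{equation}
Here $q\leq p$ means that $D_q\supseteq D_p$, $i_q\supseteq i_p$ and $h_q(\xi)\cap D_p=h_p(\xi)$ for $\xi\in D_p$.

In such a condition, every set $E\ni\infty$ closed under $i$ is a retract; this observation goes back to \cite{JS}. Indeed, if $\eta\in E$ separated $x$ from $\xi=\rho_E(x)$, then $\xi<\eta<\infty$, and \eqref{star} would contradict the minimality of $\xi$. So stronger conditions have extending frames. New points can be added as in Section 1, with empty new values of $i$. Hence Lemma \ref{space} applies to the generic frame. The resulting space is the one-point compactification of its subspace $\omega_2$, which is the space $K_f$ of \cite{BK}.

\begin{teo}[{\cite[Theorem 3.2]{BK}}]
If $f$ has the strong property $\Delta$, then $\PP_f$ is c.c.c.\ and forces that $K_f^n$ is hereditarily separable for every $n\in\N$.
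\end{teo}

\begin{proof}
We claim that for any conditions $p_\alpha$ ($\alpha<\omega_1$) there are $\alpha<\beta$ such that $p_\alpha$ is a lower twin of $p_\beta$ and their amalgam is the frame of a common extension.

Pass to a subsequence in which the frames are isomorphic, the domains form a $\Delta$-system whose root $R$ occupies fixed positions, each map $\alpha\mapsto p_\alpha(j)$ is nondecreasing, and the functions $i_{p_\alpha}$ agree on pairs from $R$. The last requirement can be met because $f$ has countable values. It implies that $R$ is closed under $i_{p_\alpha}$, so $p_\alpha$ is a lower twin of $p_\beta$ whenever $\alpha<\beta$. If the domains equal $R$, the claim is trivial. Otherwise 1) and 2) hold for some $a=D_{p_\alpha}\cap\omega_2$ and $b=D_{p_\beta}\cap\omega_2$, where $\alpha<\beta$ because no point is moved down.

Let $(D,h)$ be the amalgam, and extend $i_{p_\alpha}\cup i_{p_\beta}$ by giving each new pair $\{\xi,\eta\}$ the value $f(\xi,\eta)\cap D$. For old pairs, \eqref{star} follows from Lemma \ref{amalgam}(a). Consider $\xi\in a\setminus b$ and $\eta\in b\setminus a$. Let $m=\min\{\xi,\eta\}$, and let $x\in h(m)$ be separated from $m$ by $\max\{\xi,\eta\}$, so that $x<m$.

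If $\sigma_1(x)<m$, then $\gamma=\sigma_1(x)$ works by 1). Otherwise $x\in b\setminus a$ and $\sigma_1(x)\in R$, so $\sigma_1(x)>m$. Since $x\in h(m)$, this gives $m\notin a$, that is, $m=\eta<\xi$. By Lemma \ref{amalgam}(b), some $\tau\in R\cap\xi$ separates $x$ from $\eta$. One of these two points lies in $h(\tau)$, and $\sigma_1(x)>\eta$, so $\tau>\eta$. Now \eqref{star} for $p_\beta$ and 2) give
$$\gamma\in i_{p_\beta}(\eta,\tau)\subseteq f(\tau,\eta)\subseteq f(\xi,\eta)$$
with $x\in h(\gamma)$. This proves the claim, and with it the c.c.c.

A space which is not hereditarily separable contains a left-separated $\omega_1$-sequence. Suppose that $p$ forces $(\dot x_\alpha)_{\alpha<\omega_1}$ to be such a sequence in $K_f^n$. Choose $p_\alpha\leq p$ which decides $\dot x_\alpha$ as a tuple from $D_{p_\alpha}$ and forces that no earlier term is coordinatewise $\equiv_{D_{p_\alpha}}$-equivalent to it. For uncountably many $\alpha$ these tuples occupy the same positions in $D_{p_\alpha}$. Applied to those conditions, the claim and Lemma \ref{amalgam}(a) yield a contradiction.
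\end{proof}

\end{document}
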